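\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}

\title{Random Handicaps Recover Half the Optimal Revenue\\ from Heterogeneous Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who does not know the value distribution can earn half of the optimal revenue from two i.i.d.\ regular bidders, or from one regular bidder with the help of one sample. When bidders have different distributions, the standard guarantees fall to $1/8$ and $1/4$.

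We show that one half can be achieved in heterogeneous markets. Suppose bidders come in i.i.d.\ pairs, with an arbitrary regular distribution for each pair. We give a truthful prior-independent auction that earns half of the optimal revenue of the whole market, for one item, for $k$ units, and for every matroid that treats the members of a pair alike. The auction multiplies each pair's higher bid by a uniform random number. With one sample per bidder in place of the pairs, we obtain strictly more than half in every single-minded combinatorial auction whose supply is at least a large constant times the logarithm of the number of goods. In either class of markets, no truthful mechanism can guarantee more than $0.511$.
\end{abstract}

\section{Introduction}

The optimal auction of \citet{Mye81} uses the bidders' value distributions for two purposes. It sets reserve prices, and it decides how to compare bids that come from different distributions. With symmetric bidders only the first purpose matters, and the cost of not knowing the distribution is well understood. For two i.i.d.\ regular bidders, the second price auction earns half of the optimal revenue \citep{BK96}. For one bidder, so does posting a sampled value as the price \citep{DRY15}. \citet{FILS15} showed that randomization improves both guarantees slightly.

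Much less is known when the distributions differ. In the model of \citet{DRY15}, the seller knows which bidders share a distribution, and every bidder shares hers with at least one other. Their auction guarantees $1/8$ of the optimal revenue, or $1/4$ if the seller has a sample for each bidder. These bounds multiply the loss from not knowing the reserve prices by a further loss from comparing bids incorrectly. The improvement of \citet{FILS15} carries over, but it adds less than $10^{-8}$.

This paper shows that the two losses need not compound. Our mechanism, the \emph{handicapped auction}, groups the bidders into pairs of identically distributed \emph{twins}. Each pair draws a number $U$ uniformly from $[0,1]$ and competes with $U$ times its higher bid. If the pair wins, its higher bidder is served and pays the lowest bid with which she would still have been served.

The handicapped auction earns half of the optimal revenue for one item, for any number of identical units, and for every matroid in which twins are interchangeable (Theorem~\ref{thm:twins}). The benchmark knows all the distributions and sells to all the bidders, including both members of each pair. The two classical guarantees of one half are the cases of one pair with one unit and one pair with two units. The second case also shows that the theorem is within $0.011$ of the best possible. For a single item, we only need every bidder to have at least one twin, which raises the guarantee of \citet{FILS15} in that setting from just over $1/8$ to $1/2$. The second price auction does not achieve this.

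The analysis rests on an inequality for one bidder. A seller with cost $t$ and a sample $s$ posts the price $\max\{s,t/U\}$. We show that this earns at least the profit of a fully informed seller who has the same cost but keeps only a uniformly random share of each payment. In an auction, the cost of serving a pair is the threshold set by its competitors. A matroid argument shows that the winners' thresholds cover the costs charged to the informed seller. What remains is a uniformly random share of the optimal payments, whose expectation is one half.

The inequality also applies beyond matroids. Suppose the seller has one sample per bidder, each bidder wants a known bundle out of $m$ goods, and every good has supply at least $3\eps^{-2}\ln(m/\eps)$. We obtain an $\alpha-7\eps$ fraction of the optimal revenue, for an absolute constant $\alpha$ slightly above $1/2$ (Theorem~\ref{thm:supply}). Thus the single-bidder theorem of \citet{FILS15} extends to these markets, whatever the number of bidders and the sizes of their bundles. In comparison, the mechanism of \citet{DRY15} has worst-case ratio exactly $\sqrt2-1\approx0.414$ on matroids, and a large supply does not improve it (Theorem~\ref{thm:lazy}).

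We do not determine the best constants within $[0.5,0.511]$. With one sample and a small supply, our guarantee is only $\sqrt2-1$ and only for matroids. In particular, we do not settle whether a constant is possible in every downward-closed environment.

\subsection*{Related Literature}

For two symmetric bidders, the bound of \citet{FILS15} was improved by \citet{AB20}, \citet{HJL20} and \citet{Anu26}. For one bidder and one sample, deterministic pricing cannot beat $1/2$ \citep{HMR18}, and the best randomized guarantee lies between $0.502$ and $0.511$ \citep{ABB22}. \citet{Har26} surveys the area.

For asymmetric bidders, the closest work is \citet{DRY15} and \citet{HR09}. The latter show that, in a matroid where every bidder is given a mutually exclusive duplicate, the VCG auction earns half of the optimal revenue of the market \emph{without} the duplicates. This gives $1/4$ against our benchmark. \citet{FLR19} study a single duplicate. \citet{CR14} show that guarantees close to $1$ require a number of samples per bidder that grows with the number of bidders.

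Several of our ingredients have antecedents. Randomly inflating a competing bid is the idea of \citet{FILS15}, and prices randomized across scales appear in \citet{BS08} and \citet{GMWW22}. Inequality~\eqref{eq:triangle} below is the quantile bound of \citet{FILS15}, which \citet{FJ24} study as quasi-regularity. Charging the optimal revenue to the winners' thresholds follows the analysis of lookahead auctions \citep{Ron01,CFK14}. The exponential costs in Section~\ref{sec:sample} come from \citet{AAP93} and \citet{BGN03}.

\section{Preliminaries}

\paragraph{Environments and Truthful Mechanisms}
There are $n$ bidders and a known downward-closed family of feasible sets of winners. We delete any bidder who belongs to no feasible set. Bidder $i$ has a private value $v_i\ge0$ for being served. Values are independent, and each has a positive density on an interval. Ties in bids have probability zero and are broken in a fixed order.

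A deterministic mechanism is \emph{truthful} if each bidder $i$ faces a price $p_i(v_{-i})\in[0,\infty]$. She is served and pays this price if her bid is above it, and she loses and pays nothing if her bid is below it. Let $\OPT$ be the supremum of the expected revenue of such mechanisms. By \citet{Mye81}, this is also the optimal revenue among all Bayesian incentive compatible and individually rational mechanisms. Our mechanisms are truthful for every realization of their coins and samples, so their revenue is at most $\OPT$.

\paragraph{Regular Distributions}
For a distribution $F$, let $q(p)=1-F(p)$. The \emph{revenue curve} is $R(x)=xF^{-1}(1-x)$, and $F$ is \emph{regular} if $R$ is concave \citep{BR89}. All distributions in this paper are regular. Their revenue curves are bounded, so $\OPT$ is finite.

Suppose $0<q(H)<1$. Then
\begin{equation}\label{eq:triangle}
q(p)\ \ge\ \frac{r}{r+p}\quad\text{for } 0\le p\le H,
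\qquad\text{where } r=\frac{Hq(H)}{1-q(H)},
\end{equation}
with equality at $p=H$. This is trivial if $q(p)=1$. Otherwise, since $R$ is concave and nonnegative, $R(x)/(1-x)$ is nondecreasing. Hence $pq(p)/(1-q(p))\ge r$, which rearranges to~\eqref{eq:triangle}.

\paragraph{Selling at a Cost}
The \emph{profit at cost $c$} of a mechanism is its expected revenue minus $c$ times its expected number of sales. For one bidder, the optimal profit is
\[
\Pi(c)=\sup_{H\ge c}\,(H-c)q(H).
\]
By continuity, when $\Pi(c)>0$ the supremum may be restricted to $H>c$ with $0<q(H)<1$.

For several i.i.d.\ bidders, let $Q_1(p)$ and $Q_2(p)$ be the probabilities that the highest and the second highest value exceed $p$. The second price auction with reserve $H\ge c$ has profit
\begin{equation}\label{eq:spa}
(H-c)Q_1(H)+\int_H^\infty Q_2(p)\dd p .
\end{equation}
By \citet{Mye81}, no truthful auction of one unit to these bidders has profit above the supremum of~\eqref{eq:spa} over $H\ge c$.

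\section{Handicapped Auction}\label{sec:twins}

A \emph{twin market} is a matroid environment together with a known partition of the bidders into \emph{blocks}, with three properties.
\begin{enumerate}
\item The members of a block have the same distribution.
\item Exchanging two members of a block maps feasible sets to feasible sets.
\item Each block is a pair, or a triple of which at most one member can be served.
\end{enumerate}
With $k$ identical units, any partition into i.i.d.\ pairs qualifies. So does a matching market in which each bidder wants any one item from a known set and twins have the same set. Triples are included to handle odd numbers of identical bidders when there is one item.

\begin{definition}
The \emph{handicapped auction} draws independent numbers $U_\beta$ uniformly from $[0,1]$, one for each block $\beta$. The highest bidder in $\beta$ is its \emph{leader}, and her \emph{weight} $w_\beta$ is $U_\beta$ times her bid. The auction considers the leaders in decreasing order of weight and serves each one whose addition is feasible. Let
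\[
\tau_\beta=\inf\{z\ge0:\ \text{the leader of $\beta$ is not spanned by the other leaders of weight above } z\}.
\]
A winning leader pays the larger of $\tau_\beta/U_\beta$ and the second highest bid in her block.
\end{definition}

By the second property, $\tau_\beta$ does not depend on which member leads $\beta$. It is therefore determined by the other blocks. Up to ties, the leader wins exactly when $w_\beta>\tau_\beta$. So a bidder wins exactly when her bid exceeds both $\tau_\beta/U_\beta$ and the other bids in her block, and the auction is truthful. It uses no information about the distributions.

\begin{theorem}\label{thm:twins}
In every twin market with regular distributions, the expected revenue of the handicapped auction is at least $\frac12\OPT$.
\end{theorem}

Any group of at least two bidders can be split into pairs and triples, which gives the following.

\begin{corollary}
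Suppose one item is for sale, and the bidders are divided into known groups of size at least two, each with its own unknown regular distribution. Then a truthful prior-independent auction earns at least half of the optimal revenue.
\end{corollary}

We first study a single block facing a fixed threshold. With $Q_1$ and $Q_2$ referring to the members of the block, define
\[
J(c)=\int_c^\infty\Big[\Big(2-\frac cp\Big)Q_2(p)+\frac cp\,Q_1(p)\Big]\dd p .
\]
The profit from the block is an average of this function.

\begin{lemma}\label{lem:identity}
Let $t\ge0$ and let $U$ be uniform on $[0,1]$. The second price auction within a block, with the random reserve $t/U$, has profit $\E[U\,J(t/U)]$ at cost $t$.
\end{lemma}

\begin{proof}
For $t=0$, both quantities equal $\int_0^\infty Q_2$. For $t>0$, the reserve has distribution function $1-t/p$ and density $t/p^2$ on $[t,\infty)$. Write $z=t/p$. Averaging~\eqref{eq:spa}, the profit is
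\[
\int_t^\infty\Big[\frac t{p^2}(p-t)Q_1+\Big(1-\frac tp\Big)Q_2\Big]\dd p
=\int_t^\infty(1-z)(zQ_1+Q_2)\dd p .
\]
On the other hand, exchanging the order of integration gives
\[
\E[U\,J(t/U)]=\int_t^\infty\int_z^1\big[2uQ_2+z(Q_1-Q_2)\big]\dd u\dd p .
\]
The inner integral is $(1-z^2)Q_2+z(1-z)(Q_1-Q_2)=(1-z)(zQ_1+Q_2)$.
\end{proof}

The next lemma shows that $J$ bounds the profit of a seller who knows the distribution.

\begin{lemma}\label{lem:pair}
For a pair, $J(c)\ge2\Pi(c)$ for every $c\ge0$.
\end{lemma}

\begin{proof}
Here $Q_2=q^2$ and $Q_1=2q-q^2$, so
\[
\tfrac12J(c)=\int_c^\infty\Big[\Big(1-\frac cp\Big)q(p)^2+\frac cp\,q(p)\Big]\dd p .
\]
The integrand is nonnegative and increasing in $q(p)$. Fix $H>c$ with $0<q(H)<1$. Discard the range above $H$, and apply~\eqref{eq:triangle} below $H$. This gives
\[
\tfrac12J(c)\ \ge\ \int_c^H\frac{r(r+c)}{(r+p)^2}\dd p=\frac{r(H-c)}{r+H}=(H-c)q(H).
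\]
Now take the supremum over $H$.
\end{proof}

\begin{lemma}\label{lem:triple}
For a triple, $J(c)$ is at least the profit at cost $c$ of every truthful auction of one unit to its members.
\end{lemma}

The computation is similar and appears in Appendix~\ref{app:twins}. It remains to compare thresholds across blocks. Let $\beta(i)$ be the block of bidder $i$, and let $W$ be the set of winners.

\begin{lemma}\label{lem:cover}
For all distinct positive weights and every feasible set $S$,
\[
\sum_{i\in S}\min\{w_{\beta(i)},\tau_{\beta(i)}\}\ \le\ \sum_{i\in W}\tau_{\beta(i)} .
\]
\end{lemma}

\begin{proof}
Fix $z>0$. Let $A$ be the set of leaders with weight above $z$, and let $C$ be the union of the circuits contained in $A$. The leader of $\beta$ lies in $C$ exactly when she is in $A$ and is spanned by the rest of $A$, that is, when $\min\{w_\beta,\tau_\beta\}>z$.

Suppose a leader $\ell$ lies in a circuit $D\subseteq C$, and let $\ell'$ be another member of her block. Since $D$ contains only leaders, $\ell'\notin D$. Exchanging $\ell$ and $\ell'$ shows that $(D\setminus\{\ell\})\cup\{\ell'\}$ is a circuit. Thus $C$ spans the whole block of $\ell$. As $S$ is independent,
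\[
\big|\{i\in S:\min\{w_{\beta(i)},\tau_{\beta(i)}\}>z\}\big|\ \le\ \rank(C).
\]
The greedy rule makes $W\cap A$ a basis of $A$. The elements of $A\setminus C$ lie in no circuit of $A$, so they belong to every basis of $A$, and
\[
\rank(C)=\rank(A)-|A\setminus C|=|W\cap C|\ \le\ \big|\{i\in W:\tau_{\beta(i)}>z\}\big| .
\]
Integrating over $z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Fix any deterministic truthful mechanism and run it on the same values. Let $S$ be its set of winners and $y_i$ the payment of bidder $i$. Since $y_i\le v_i$, we have $U_\beta y_i\le w_\beta$ for $i\in\beta$, and therefore
\[
U_\beta y_i\ \le\ (U_\beta y_i-\tau_\beta)^++\min\{w_\beta,\tau_\beta\}.
\]
Sum over $i\in S$ and apply Lemma~\ref{lem:cover}. The handicaps are independent of the payments $y_i$, so
\begin{equation}\label{eq:main}
\frac12\E\sum_iy_i\ \le\ \sum_\beta\E\Big[U_\beta\sum_{i\in\beta}\Big(y_i-\frac{\tau_\beta}{U_\beta}\Big)^+\Big]+\E\sum_{i\in W}\tau_{\beta(i)} .
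\end{equation}

Fix a block $\beta$, and condition on the values and handicaps of the other blocks. This fixes $\tau_\beta$. We claim that, under this conditioning,
\[
\E\sum_{i\in\beta}(y_i-c)^+\le J(c)\qquad\text{for every constant } c\ge0 .
\]
In a pair, each bidder faces a price independent of her own value, so each term is at most $\Pi(c)$ and Lemma~\ref{lem:pair} applies. In a triple, the left side is the profit of the truthful one-unit auction obtained by replacing every price below $c$ with $\infty$, so Lemma~\ref{lem:triple} applies.

The term for $\beta$ in~\eqref{eq:main} is therefore at most $\E[U_\beta J(\tau_\beta/U_\beta)]$. By Lemma~\ref{lem:identity}, this is the expected payment of $\beta$ in the handicapped auction minus $\E[\tau_\beta\mathbf 1\{\beta\text{ wins}\}]$. Summing over blocks, the thresholds cancel, and the right side of~\eqref{eq:main} is at most the revenue of the handicapped auction. Taking the supremum over mechanisms completes the proof.
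\end{proof}

\begin{remark}\label{rem:upper}
Consider one pair and two units, so that $\OPT=2\Pi(0)$. Any truthful prior-independent auction offers each bidder a random price that depends on the other's value. Averaging the two pricing rules gives a single-sample rule with the same ratio. By \citet{ABB22}, no such rule guarantees more than $0.511$ on regular distributions.
\end{remark}

\begin{remark}
The second price auction falls below one half already for one item and two pairs. Give one pair $q(p)=1/(1+p)$, and let the other be uniform on $[t,t+\delta]$. Offering a very high price to the first two bidders, and then the price $t$, shows that $\OPT\ge2+t$. As $\delta\to0$, the second price revenue tends to $t+\int_t^\infty q^2=t+1/(1+t)$. For $t=(\sqrt3-1)/2$, the ratio of these two quantities is $2\sqrt3-3<0.465$.
\end{remark}

\section{Heterogeneous Bidders with One Sample Each}\label{sec:sample}

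We now drop the twins. Instead, the seller has one independent sample $s_i$ from the distribution of each bidder $i$. In a \emph{single-minded market} there are $m$ goods, and good $j$ has an integer supply $B_j$. Bidder $i$ wants one unit of each good in a known nonempty bundle $D_i$. A set of bidders is feasible if it respects all the supplies.

\begin{theorem}\label{thm:supply}
There is an absolute constant $\alpha>1/2$ with the following property. Let $0<\eps\le1/8$. In every single-minded market with $B_j\ge3\eps^{-2}\ln(m/\eps)$ for all $j$, a truthful mechanism with one sample per bidder earns at least $(\alpha-7\eps)\OPT$ for all regular distributions.
\end{theorem}

A market with one bidder is a special case. Hence no mechanism guarantees more than $0.511$ here, and no deterministic mechanism guarantees more than $1/2$.

For comparison, the \emph{Single Sample mechanism} of \citet{DRY15} offers each VCG winner the larger of her VCG price and her sample. Their bound for matroids is $1/4$. We prove the exact value in Appendix~\ref{app:sample}.

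\begin{theorem}\label{thm:lazy}
In every matroid environment with regular distributions, the Single Sample mechanism earns at least $(\sqrt2-1)\OPT$. The constant cannot be improved, even for $k$ identical units with $k\to\infty$.
\end{theorem}

To prove Theorem~\ref{thm:supply}, we start from one bidder and treat her sample as a twin. By symmetry, the price $\max\{s,t/U\}$ earns half the profit in Lemma~\ref{lem:identity}. By Lemma~\ref{lem:pair}, for every $H>t$ its profit at cost $t$ is at least
\begin{equation}\label{eq:single}
\E[U\,\Pi(t/U)]\ \ge\ q(H)\,\E(UH-t)^+\ =\ q(H)\frac{(H-t)^2}{2H}\ \ge\ q(H)\Big(\frac H2-t\Big).
\end{equation}
This is enough for the guarantee $1/2-7\eps$. The slack in the last step lets us go further, by occasionally using the pricing rule of \citet{FILS15}.

\begin{lemma}\label{lem:beat}
There are a constant $\alpha>1/2$ and a random pair $(\gamma,\Lambda)$, with $\gamma>0$ and $\Lambda\ge1$, such that the following holds. For every regular distribution and every $t\ge0$, the price $\max\{\gamma s,\Lambda t/U\}$ has profit at least $\sup_Hq(H)(\alpha H-t)$ at cost $t$. Here $(\gamma,\Lambda)$, $U$, $s$ and the value are independent.
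\end{lemma}

The proof is in Appendix~\ref{app:sample}. Its margin over $1/2$ is tiny.

We also need an allocation rule under which the winners' thresholds nearly cover those of any feasible set. Let $K=\lceil(2/\eps)\ln(m/\eps)\rceil$. Under the hypotheses of Theorem~\ref{thm:supply},
\[
1/\eps\le K\le\eps B_j\qquad\text{and}\qquad(1+\eps)^K\ge m/\eps .
\]

\begin{definition}
The \emph{handicapped packing auction} draws $(\gamma_i,\Lambda_i)$ and $U_i$ independently for each bidder. Her weight is $w_i=U_iv_i/\Lambda_i$ if $v_i>\gamma_is_i$, and $0$ otherwise.

If fewer than $K$ weights are positive, set $u=0$ and serve the bidders with positive weight. Otherwise, let $T$ be the $K$ bidders of largest weight, and let $u$ be the smallest weight in $T$. Give the $z$th unit of good $j$ the cost $u(1+\eps)^{z-B_j+K}$. Among sets of bidders outside $T$, choose a set $A$ that maximizes
\[
\sum_{i\in A}w_i-\sum_j\sum_{z=1}^{\ell_j(A)}u(1+\eps)^{z-B_j+K},
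\]
where $\ell_j(A)$ is the number of bidders in $A$ who want good $j$. Break ties by a fixed order on sets, and serve $T\cup A$.

A winner $i$ pays $\max\{\gamma_is_i,\Lambda_i\tau_i/U_i\}$, where $\tau_i$ is the infimum of the weights with which she would be served, given the other weights.
\end{definition}

Every unit beyond the first $B_j-K$ costs more than $u$, and so more than any weight outside $T$. Hence $\ell_j(A)\le B_j-K$, and the outcome is feasible. A bidder of weight zero is never served.

The rule is monotone in each weight. A winner stays a winner on raising her weight if $u=0$ or if she is in $T$. If a member of $A$ raises her weight, she either enters $T$ or leaves $T$, $u$ and $A$ unchanged. The stated payment is thus the price she faces, and the auction is truthful. We make no claim that $A$ can be found in polynomial time for general bundles.

\begin{lemma}\label{lem:packing}
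Let $W$ be the set of winners. For every feasible set $S$,
\[
\sum_{i\in S}\tau_i\ \le\ (1+4\eps)\sum_{i\in W}\tau_i+3\eps(K-1)u .
\]
\end{lemma}

\begin{proof}
If $u=0$, every loser has threshold zero and the claim is immediate. Suppose $u>0$. Put
\[
\ell_j=\ell_j(A),\qquad d_j=B_j-\ell_j,\qquad\lambda_j=u(1+\eps)^{K-d_j},\qquad\lambda(D)=\sum_{j\in D}\lambda_j .
\]
Removing a bidder $i$ from $A$ saves $\lambda(D_i)$ in cost. Adding a bidder $i$ costs $(1+\eps)\lambda(D_i)$.

Let $i\in A$. Optimality gives $w_i\ge\lambda(D_i)$. If her weight is lowered below $\lambda(D_i)$, then $T$ and $u$ are unchanged. The set $A$ is still the best set containing $i$, and $A\setminus\{i\}$ is strictly better. So $\tau_i\ge\lambda(D_i)$.

Let $i\notin W$. Optimality gives $w_i\le(1+\eps)\lambda(D_i)$. If her weight is raised above $(1+\eps)\lambda(D_i)$, either she enters $T$, or $A\cup\{i\}$ beats every set without her. So $\tau_i\le(1+\eps)\lambda(D_i)$.

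Next we bound the value of the unused supply. If $d_j\le2K$, then $d_j\le2\eps B_j$, and so $d_j\le\frac{2\eps}{1-2\eps}\ell_j$. If $d_j>2K$, we use that $d(1+\eps)^{-d}$ is nonincreasing on the integers $d\ge1/\eps$. This gives $\lambda_jd_j\le2Ku(1+\eps)^{-K}\le2\eps Ku/m$. Since $\sum_j\lambda_j\ell_j=\sum_{i\in A}\lambda(D_i)\le\sum_{i\in W}\tau_i$, we get
\[
\sum_j\lambda_jd_j\ \le\ \frac{2\eps}{1-2\eps}\sum_{i\in W}\tau_i+2\eps Ku .
\]
Because $S$ is feasible,
\[
\sum_{i\in S\setminus W}\lambda(D_i)\ \le\ \sum_j\lambda_jB_j-\sum_{i\in S\cap A}\lambda(D_i)
=\sum_{i\in A\setminus S}\lambda(D_i)+\sum_j\lambda_jd_j .
\]
Combining these bounds,
\[
\sum_{i\in S}\tau_i\ \le\ \sum_{i\in S\cap W}\tau_i+(1+\eps)\Big(\sum_{i\in A\setminus S}\tau_i+\sum_j\lambda_jd_j\Big)
\ \le\ \frac{1+\eps}{1-2\eps}\sum_{i\in W}\tau_i+2\eps(1+\eps)Ku .
\]
The lemma follows from $\eps\le1/8$ and $K\ge8$.
\end{proof}

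\begin{proof}[Proof of Theorem~\ref{thm:supply}]
Let $\Rev$ be the expected revenue of the handicapped packing auction. Fix a deterministic truthful mechanism, with prices $p_i$, winners $S$ and payments $y_i$. Then
\[
\alpha\sum_iy_i\ \le\ \sum_i(\alpha y_i-\tau_i)^++\sum_{i\in S}\tau_i .
\]
Condition on the values, samples and coins of all bidders other than $i$. This fixes $p_i$ and $\tau_i$, and the expectation of $(\alpha y_i-\tau_i)^+$ is at most $\sup_Hq_i(H)(\alpha H-\tau_i)$. By Lemma~\ref{lem:beat}, this is at most our profit from $i$ at cost $\tau_i$. So the first sum on the right has expectation at most $\Rev-\E\sum_{i\in W}\tau_i$. Lemma~\ref{lem:packing} now gives
\[
\alpha\,\OPT\ \le\ \Rev+4\eps\,\E\sum_{i\in W}\tau_i+3\eps\,\E[(K-1)u].
\]
Each winner pays at least $\tau_i$, so $\E\sum_{i\in W}\tau_i\le\Rev\le\OPT$. Finally, consider the truthful auction that serves only the $K-1$ largest positive weights. It is feasible and collects at least $(K-1)u$, so $\E[(K-1)u]\le\OPT$. Hence $\Rev\ge(\alpha-7\eps)\OPT$.
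\end{proof}

\appendix

\section{Deferred Proof from Section~\ref{sec:twins}}\label{app:twins}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
It suffices to show that $J(c)$ is at least~\eqref{eq:spa} for every $H\ge c$. The case $q(H)=0$ is trivial, and by continuity we may assume $0<q(H)<1$. The part of $J(c)$ above $H$ is at least $\int_H^\infty Q_2$. We show that the part between $c$ and $H$ is at least $(H-c)Q_1(H)$.

The integrand of $J$ is increasing in $q(p)$, so by~\eqref{eq:triangle} we may replace $q(p)$ with $r/(r+p)$. Substitute $x=p/(r+p)$, and let $x_0\le x_1$ correspond to $p=c$ and $p=H$. Then
\[
Q_2=(1-x)^2(1+2x),\qquad Q_1-Q_2=3x^2(1-x),\qquad
\mathrm dp=\frac{r\dd x}{(1-x)^2},\qquad\frac{\mathrm dp}{p}=\frac{\mathrm dx}{x(1-x)} .
\]
Using $r=(r+c)(1-x_0)$ and $c=(r+c)x_0$, the integral becomes
\[
\int_{x_0}^{x_1}\big[2r(1+2x)+3cx\big]\dd x
=(r+c)(x_1-x_0)\Big[2+2x_1-\frac{x_0(x_0+x_1)}2\Big].
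\]
The last bracket is at least $2+2x_1-x_1^2\ge1+x_1+x_1^2$. Also $(r+c)(x_1-x_0)=(H-c)(1-x_1)$. So the integral is at least $(H-c)(1-x_1^3)=(H-c)Q_1(H)$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:sample}}\label{app:sample}

\begin{proof}[Proof of Lemma~\ref{lem:beat}]
Write $g(p)=pq(p)$ and $\delta=10^{-9}$. \citet{FILS15} give a random multiplier $\gamma_0\in\{0.99,1,2\}$ such that $\E[g(\gamma_0s)]\ge(\frac12+5\delta)\Pi(0)$ for every regular distribution. Set
\[
\theta=\delta^6/2,\qquad\alpha=\tfrac12+\theta\delta .
\]
With probability $1-\theta$, use the \emph{basic} price, for which $(\gamma,\Lambda)=(1,1)$. With probability $\theta$, use the \emph{alternative} price, for which $(\gamma,\Lambda)=(\gamma_0,\delta^{-2})$. Both prices are at least $t$, so both have nonnegative profit.

Let $G=\sup_Hq(H)(\alpha H-t)$, and assume $G>0$. Take any $H$ with $q(H)(\alpha H-t)\ge G/2$, and put $\rho=g(H)$ and $z=t/H<1$. It is enough to show that the profit is at least $(\alpha-z)\rho$ for each such $H$. By~\eqref{eq:single}, the basic price has profit at least $\rho(1-z)^2/2$. If $z\ge\delta^3$, this suffices, because
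\[
(1-\theta)\frac{(1-z)^2}2\ \ge\ \frac12-z+\frac{\delta^6}2-\frac\theta2\ \ge\ \alpha-z .
\]

Now let $z<\delta^3$. The basic price has profit at least $(\frac12-z)\rho$, so it suffices to show that the alternative price has profit at least $(\frac12+\delta)\rho$. Its reserve $\delta^{-2}t/U$ exceeds $H$ with probability $\delta^{-2}z\le\delta$.

Suppose first that $t\le\delta\rho$. By regularity, $g$ is quasi-concave. So whenever the reserve is at most $H$, the revenue of the alternative price is at least
\[
\min\{g(\gamma_0s),\rho\}\ \ge\ g(\gamma_0s)\,\rho/\Pi(0).
\]
The profit is therefore at least $(1-\delta)(\frac12+5\delta)\rho-t\ge(\frac12+\delta)\rho$.

Suppose instead that $t>\delta\rho$. Then $q(H)<z/\delta<\delta^2$. By the choice of $H$,
\[
q(H/2)\,\frac{\alpha H}4\ \le\ q(H/2)\Big(\frac{\alpha H}2-t\Big)\ \le\ G\ \le\ 2\alpha Hq(H).
\]
Hence $\Pr[\gamma_0s>H]\le q(H/2)\le8\delta^2\le\delta$. So with probability at least $1-2\delta$, the alternative price $P$ lies in $[\delta^{-2}t,H]$. In that event $t\le\delta^2P$ and $\rho\le\delta P$. Applying~\eqref{eq:triangle}, where $r\ge\rho$, gives
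\[
(P-t)q(P)\ \ge\ \rho\,\frac{P-t}{P+\rho}\ \ge\ \rho\,\frac{1-\delta^2}{1+\delta}=(1-\delta)\rho .
\]
The profit is at least $(1-2\delta)(1-\delta)\rho\ge(\frac12+\delta)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
Let $\tau_i$ be the VCG threshold of bidder $i$, and let $W$ be the set of VCG winners. The proof of Lemma~\ref{lem:cover} applies to blocks of size one with weights $v_i$. So the payments of any deterministic truthful mechanism satisfy $\sum_iy_i\le\sum_i(y_i-\tau_i)^++\sum_{i\in W}\tau_i$. Consequently
\[
\OPT\ \le\ \sum_i\E\big[\Pi_i(\tau_i)+\tau_iq_i(\tau_i)\big].
\]
Fix a bidder and her threshold $t$, and put $a=q(t)$ and $\sigma=\sqrt2-1$. By~\eqref{eq:spa} and symmetry, the price $\max\{s,t\}$ has revenue
\begin{equation}\label{eq:lazy}
ta\Big(1-\frac a2\Big)+\frac12\int_t^\infty q(p)^2\dd p .
\end{equation}
We show that this is at least $\sigma(ta+\Pi(t))$, which is clear if $\Pi(t)=0$.

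Take $H>t$ with $b=q(H)\in(0,1)$, and let $M=(H-t)b$. The revenue curve lies above the segment joining $(b,Hb)$ to $(a,ta)$. For $p\in[t,H]$, the ray of slope $p$ meets this segment at an abscissa $x(p)\le q(p)$. The function $1/x(p)$ is affine, with end values $1/a$ and $1/b$. Hence
\[
\int_t^Hq(p)^2\dd p\ \ge\ \int_t^Hx(p)^2\dd p=ab(H-t)=aM .
\]
Moreover, \eqref{eq:triangle} gives $ta\ge(1-a)r\ge(1-a)M$. So \eqref{eq:lazy} exceeds $\sigma(ta+M)$ by at least
\[
ta\Big(1-\frac a2-\sigma\Big)+M\Big(\frac a2-\sigma\Big)
\ \ge\ M\Big[1-a+\frac{a^2}2-\sigma(2-a)\Big]=\frac M2\big(a-2+\sqrt2\big)^2\ \ge\ 0 .
\]
Taking the supremum over $H$ proves the guarantee.

For tightness, let $t=1/\sqrt2$ and $a=1/(1+t)=2-\sqrt2$, and fix a small $\eta>0$. Take $N$ heavy-tailed bidders with $q(p)=1/(1+p)$. There are $k=\lceil(a+\eta)N\rceil$ units, and $k$ further bidders uniform on $[t,t+\eta]$. Offering a very high price to the heavy-tailed bidders, and then the price $t$ to the others, shows that
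\[
\OPT\ge N+kt\ge(2-a)N .
\]
By the law of large numbers, the threshold of a heavy-tailed bidder lies in $[t,t+\eta]$ with probability $1-o(1)$ as $N\to\infty$. By~\eqref{eq:lazy}, her expected payment at threshold $\tau$ is $1-q(\tau)+q(\tau)^2/2\le1$. The heavy-tailed bidders with values above $t+\eta$ take precedence in VCG, so the expected number of uniform winners is $O(\eta N)+o(N)$. The total revenue is therefore $(1-a+a^2/2+O(\eta)+o(1))N$. Letting $N\to\infty$ and then $\eta\to0$, the ratio is at most $(1-a+a^2/2)/(2-a)=\sqrt2-1$ in the limit.
\end{proof}

\end{document}
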